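\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}_c}
\newcommand{\Th}{\Theta}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{One-component Inner Functions and Starlike Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of A.~Nicolau and A.~Reijonen which describes one-component inner functions by means of their zeros and singular measure. The necessity comes from a reflection and the maximum principle. The sufficiency comes from the sign of a logarithmic derivative, and shows that all level sets with level close to one are starlike.
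\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

A bounded analytic function $\Th$ in the unit disc $\D$ is called inner if its radial limits have modulus one almost everywhere on $\partial\D$. Such a function has a canonical factorization
\begin{equation}\label{factor}
\Th(z)=\lambda\prod_n\frac{|z_n|}{z_n}\frac{z_n-z}{1-\overline{z}_nz}\,
\exp\left(\int_{\partial\D}\frac{z+\xi}{z-\xi}\,d\sigma(\xi)\right),\quad z\in\D.
\end{equation}
Here $|\lambda|=1$, the zeros $z_n$ are listed with multiplicity and satisfy $\sum_n(1-|z_n|)<\infty$, a zero at the origin contributes the factor $z$, and $\sigma$ is a finite positive singular measure. See \cite[Chap.~II]{Garnett}. We write
$$
\Omega_c=\{z\in\D:|\Th(z)|<c\},\quad 0<c<1,
$$
for the level sets. Constant functions, whose level sets are empty, are excluded throughout.

The function $\Th$ is one-component, written $\Th\in\I$, if one of its level sets is connected. This class first appeared in the work of B.~Cohn on Carleson measures for model spaces \cite{Cohn}, which was continued by S.~Treil and A.~Volberg \cite{VT}. Several analytic descriptions of $\I$ are due to A.~Aleksandrov \cite{A2}, and many examples were given by J.~Cima and R.~Mortini \cite{CM}.

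A.~Nicolau and A.~Reijonen showed how membership in $\I$ can be read from the data in \eqref{factor}. Following C.~Bishop \cite{Bishop}, they collect these data into the finite measure
$$
\mu=\mu(\Th)=\sum_n(1-|z_n|)\,\delta_{z_n}+\sigma
$$
on $\overline{\D}$, and test it on the Carleson squares
$$
Q(z)=\{w\in\overline{\D}:|w|\ge|z|,\ |\arg w-\arg z|\le(1-|z|)/2\}.
$$
The purpose of this note is to give a simpler proof of their result \cite[Theorem~1]{NR}.

\begin{theorem}[Nicolau and Reijonen]\label{Thm1}
An inner function $\Th$ is one-component if and only if, for some $C\in(0,1)$,
\begin{equation}\label{cond}
\mu(Q(z))=0\quad\text{for every } z\in\D \text{ with } |\Th(z)|\ge C.
\end{equation}
\end{theorem}

Since $C$ may always be increased beyond $|\Th(0)|$, the meaning given to $Q(0)$ is immaterial.

In \cite{NR} the necessity is obtained from harmonic measure and Hall's lemma. The sufficiency uses a stopping time on dyadic Carleson squares, an estimate of $\log|\Th|$ in each selected square, and the theorem that $c^{-1}\Th\circ\varphi$ is inner when $\varphi$ maps $\D$ conformally onto a component of $\Omega_c$. It is also pointed out there that Theorem~\ref{Thm1} can be derived from \cite[Theorem~1.2]{A2}. The extension to bounded functions by C.~Bellavita and A.~Nicolau \cite{BN} follows the scheme of \cite{NR}. More recently, O.~Ivrii and M.~Urba\'nski described $\I$ by a covering property \cite{IU}, while P.~Ma \cite{Ma} and S.~Looi \cite{Looi} deduced the connectedness of level sets from a lower bound for the hyperbolic derivative, by path lifting and by a flow, respectively.

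The proof in Section~\ref{Sec2} needs none of these tools. It uses the maximum principle, the Schwarz--Pick lemma and the basic properties of \eqref{factor}. In both directions we look at $|\Th|$ along radii. If a level set is connected, then $|\Th|$ stays away from $1$ on the segments joining the origin to its points. If \eqref{cond} holds, then $|\Th|$ increases along radii wherever it is close to $1$.

The two devices behind these statements are classical. The first is the reflection used to prove Lindel\"of's theorem on asymptotic values, as in \cite[Theorem~12.10]{Rudin}. Radial bounds of the kind it gives were already known for functions in $\I$; see \cite{VT}, \cite[Lemma~6.1]{A1} and \cite[Lemma~2.4]{BN}. The second is the sign argument of the Gauss--Lucas theorem, whose hyperbolic version for finite Blaschke products is due to J.~L.~Walsh \cite{Walsh}. The main point of this note is that \eqref{cond} gives the sign required by that argument. As a result we obtain more than connectedness.

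\begin{corollary}\label{Coro1}
An inner function $\Th$ is one-component if and only if $\Omega_c$ is starlike with respect to the origin for all $c$ close enough to $1$. If \eqref{cond} holds with $C>|\Th(0)|$, then $\Omega_c$ is starlike for $(1+2C)/(2+C)\le c<1$.
\end{corollary}

Starlike level sets are noted in \cite{Looi} for the example $(a-z^2)/(1-az^2)$, $0<a<1$, but we do not know of an earlier statement for the whole class $\I$. The proof also recovers \cite[Corollary~2]{NR}.

\begin{corollary}\label{Coro2}
An inner function which has a level set with finitely many components is one-component.
\end{corollary}

\section{Proofs of Theorem~\ref{Thm1} and Corollaries~\ref{Coro1}~and~\ref{Coro2}}\label{Sec2}

We begin by recording two standard facts. First, $\Th$ has radial limit $0$ at $\sigma$-almost every point of $\partial\D$. Indeed, $-\log|\Th|$ is at least the Poisson integral of $\sigma$, and a singular measure has infinite derivative almost everywhere with respect to itself. See \cite[Chap.~II, Section~6]{Garnett}. As $\mu\ne0$, it follows that no level set is empty.

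Second, put $\kappa(t)=(1+2t)/(2+t)$. This function is strictly increasing and satisfies $t<\kappa(t)<1$ for $0\le t<1$. By the Schwarz--Pick lemma, $|\Th(z)|\le\kappa(|\Th(\zeta)|)$ if $|z-\zeta|/|1-\overline{\zeta}z|\le1/2$. In particular,
\begin{equation}\label{SP}
|\Th(z)|\le\kappa(|\Th(\zeta)|)\quad\text{if }\ |z|=|\zeta|=r<1\ \text{ and }\ |z-\zeta|\le\frac{1-r^2}{2}.
\end{equation}

\medskip

\noindent
\emph{Proof of Theorem~\ref{Thm1}. Necessity.}
Suppose that $\Omega_\e$ is connected. Fix $a\in\Omega_\e$ and choose $\delta\in(\e,1)$ so that $|\Th|\le\delta$ on the segment $[0,a]$. Then every $p\in\Omega_\e$ can be reached from $0$ by a path $\gamma$ in $\D$ on which $|\Th|\le\delta$. We claim that
\begin{equation}\label{segment}
|\Th|\le\sqrt{\delta}\quad\text{on } [0,p],\quad p\in\Omega_\e.
\end{equation}
After a rotation we may take $p>0$, and only the points $x\in(0,p)$ not on $\gamma$ need attention. Let $\Gamma$ be the closed path which follows $\gamma$ and returns along its mirror image in the real axis. The analytic function $g(u)=\Th(u)\overline{\Th(\overline{u})}$ satisfies $|g|\le\delta$ on $\Gamma$. The argument of $u-x$ changes by an odd multiple of $\pi$ along $\gamma$, and by the same amount on the way back. Thus $\Gamma$ has odd winding number about $x$, and $x$ lies in a bounded component of $\C\setminus\Gamma$. The closure of this component is contained in $\D$, so the maximum principle gives $|\Th(x)|^2=|g(x)|\le\delta$. This proves \eqref{segment}.

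Now let $z\ne0$ and $\mu(Q(z))>0$. Then $Q(z)$ contains a point $w$ which is either a zero of $\Th$ or a point of $\partial\D$ where $\Th$ has radial limit $0$. In both cases $\zeta=|z|w/|w|$ lies on a segment $[0,p]$ with $p\in\Omega_\e$. Since $|z-\zeta|\le(1-|z|)/2$, estimates \eqref{SP} and \eqref{segment} give $|\Th(z)|\le\kappa(\sqrt\delta)$. This bound also holds at $z=0$. Hence \eqref{cond} is true for every $C\in(\kappa(\sqrt\delta),1)$.

\medskip

\noindent
\emph{Sufficiency.}
Suppose that \eqref{cond} holds, and increase $C$ if necessary so that $|\Th(0)|<C$. Logarithmic differentiation of \eqref{factor} gives, for $z\ne0$ with $\Th(z)\ne0$,
\begin{equation}\label{logder}
\begin{split}
\frac{z\Th'(z)}{\Th(z)}
&=\sum_n\frac{(1-|z_n|^2)z}{(z-z_n)(1-\overline{z}_nz)}-\int_{\partial\D}\frac{2\xi z}{(z-\xi)^2}\,d\sigma(\xi)\\
&=\int_{\overline{\D}}\frac{1+|w|}{1+|w|^2-w/z-\overline{w}z}\,d\mu(w).
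\end{split}
\end{equation}
Fix $z=re^{it}$ with $|\Th(z)|\ge\kappa(C)$, so that $r>0$ and $z\notin\supp\mu$. We claim that the last denominator has positive real part for every $w=se^{i(t+\theta)}\in\supp\mu$. This real part equals $1+s^2-s(r+1/r)\cos\theta$. If the claim fails at $w$, then $s>0$ and
\begin{equation}\label{bad}
2\le s+\frac1s\le\Big(r+\frac1r\Big)\cos\theta.
\end{equation}
Put $\zeta=re^{i(t+\theta)}$. Since $s+1/s$ is strictly decreasing on $(0,1]$ and $w\ne z$, \eqref{bad} forces $s>r$. Thus $Q(\zeta)$ is a neighbourhood of $w$ in $\overline{\D}$. It therefore has positive mass, and $|\Th(\zeta)|<C$ by \eqref{cond}. Moreover \eqref{bad} gives $\cos\theta\ge2r/(1+r^2)$, whence
$$
|z-\zeta|^2=2r^2(1-\cos\theta)\le\frac{2r^2(1-r)^2}{1+r^2}\le r(1-r)^2\le\frac{(1-r^2)^2}{4}.
$$
Now \eqref{SP} yields $|\Th(z)|<\kappa(C)$, contrary to the choice of $z$. The claim follows.

So the last integrand in \eqref{logder} has positive real part on $\supp\mu$. Since $\mu\ne0$, we conclude that
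\begin{equation}\label{radial}
r\frac{\partial}{\partial r}\log|\Th(re^{it})|=\re\frac{z\Th'(z)}{\Th(z)}>0\quad\text{whenever }|\Th(z)|\ge\kappa(C).
\end{equation}
Let $\kappa(C)\le c<1$ and $p\in\Omega_c$. Both endpoints of $[0,p]$ belong to $\Omega_c$. If the maximum of $|\Th|$ on this segment were at least $c$, it would be attained between the endpoints, and the radial derivative would vanish there. This is ruled out by \eqref{radial}. Hence $[0,p]\subset\Omega_c$. Thus $\Omega_c$ is starlike, and in particular connected. \hfill$\Box$

\medskip

\noindent
\emph{Proof of Corollary~\ref{Coro1}.}
If $\Th\in\I$, then \eqref{cond} holds with some $C>|\Th(0)|$. For any such $C$ we have just shown that $\Omega_c$ is starlike when $\kappa(C)\le c<1$. The converse holds because starlike sets are connected. \hfill$\Box$

\medskip

\noindent
\emph{Proof of Corollary~\ref{Coro2}.}
Take points $a_1,\dots,a_N$, one in each component of $\Omega_\e$, and choose $\delta\in(\e,1)$ so that $|\Th|\le\delta$ on all the segments $[0,a_j]$. Again every point of $\Omega_\e$ can be reached from $0$ by a path on which $|\Th|\le\delta$. The proof of the necessity used connectedness only through this property. Therefore \eqref{cond} holds, and $\Th\in\I$ by Theorem~\ref{Thm1}. \hfill$\Box$

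\begin{thebibliography}{99}

\bibitem{A1} A.~B.~Aleksandrov, \emph{Inner functions and related spaces of pseudocontinuable functions}, Zap. Nauchn. Sem. LOMI \textbf{170} (1989), 7--33.

\bibitem{A2} A.~B.~Aleksandrov, \emph{On embedding theorems for coinvariant subspaces of the shift operator.~II}, Zap. Nauchn. Sem. POMI \textbf{262} (1999), 5--48; English transl., J. Math. Sci. \textbf{110} (2002), 2907--2929.

\bibitem{BN} C.~Bellavita and A.~Nicolau, \emph{One-component bounded functions}, arXiv:2206.01985.

\bibitem{Bishop} C.~J.~Bishop, \emph{Bounded functions in the little Bloch space}, Pacific J. Math. \textbf{142} (1990), 209--225.

\bibitem{CM} J.~Cima and R.~Mortini, \emph{One-component inner functions}, arXiv:1703.05350; \emph{One-component inner functions~II}, arXiv:1806.04176.

\bibitem{Cohn} B.~Cohn, \emph{Carleson measures for functions orthogonal to invariant subspaces}, Pacific J. Math. \textbf{103} (1982), 347--364.

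\bibitem{Garnett} J.~B.~Garnett, \emph{Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{IU} O.~Ivrii and M.~Urba\'nski, \emph{Inner functions, composition operators, symbolic dynamics and thermodynamic formalism}, arXiv:2308.16063.

\bibitem{Looi} S.~Looi, \emph{Bounded symbols and one-component geometry}, arXiv:2610.31382.

\bibitem{Ma} P.~Ma, \emph{Bounded symbols and one-component inner functions}, arXiv:2610.28417.

\bibitem{NR} A.~Nicolau and A.~Reijonen, \emph{A characterization of one-component inner functions}, arXiv:2001.05188.

\bibitem{Rudin} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\bibitem{VT} S.~R.~Treil and A.~L.~Volberg, \emph{Embedding theorems for invariant subspaces of the inverse shift operator}, J. Soviet Math. \textbf{42} (1988), 1562--1572.

\bibitem{Walsh} J.~L.~Walsh, \emph{Note on the location of zeros of the derivative of a rational function whose zeros and poles are symmetric in a circle}, Bull. Amer. Math. Soc. \textbf{45} (1939), 462--470.

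\end{thebibliography}

\end{document}
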